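\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}

\title{Long directed cycles in strong oriented graphs\\ of large minimum semi-degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jackson (1981) conjectured that every strong oriented graph of minimum semi-degree at least $d$ has a directed cycle of length at least $2d+1$. We prove this conjecture asymptotically: every such graph, whatever its order, has a directed cycle of length at least $(2-o(1))d$. It follows that a strong oriented graph of minimum out-degree at least $d$ has a directed path of length $(2-o(1))d$ ending at any prescribed vertex.
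\end{abstract}

\section{Introduction}

All digraphs are finite and have neither loops nor parallel arcs. An \emph{oriented graph} is a digraph with at most one arc between any two vertices. We write $\delta^+(D)$ and $\delta^-(D)$ for the minimum out-degree and minimum in-degree of a digraph $D$. The smaller of the two is the \emph{minimum semi-degree} $\delta^0(D)$. Paths and cycles are always directed, and $|P|$ is the number of vertices of $P$. A digraph is \emph{strong} if it has a path from each vertex to each other vertex.

Long paths in oriented graphs of large degree are by now well understood. The starting point is a result of Jackson.

\begin{theorem}[\cite{J}]\label{thm:J}
Every oriented graph $D$ with $\delta^0(D)\ge d$ has a path of length $2d$.
\end{theorem}

Chen, Hou and Zhou \cite{CHZ} obtained an analogue of Theorem~\ref{thm:J} for orientations of a path with two blocks. In another direction, Thomass\'e conjectured that $\delta^+(D)\ge d$ is already enough in Theorem~\ref{thm:J}. Cheng and Keevash \cite{CK} published a proof of the bound $3d/2$, Ren, Xue and Yang \cite{RXY} reached $(2-o(1))d$, and a recent preprint of Brukhman \cite{B} gives $2d$.

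Cycles behave differently, as a well-known example shows. Take a complete $d$-ary tree of height $d+1$, directed away from its root, and add an arc from every leaf to each of its ancestors except its parent. This oriented graph has minimum out-degree $d$, but its longest cycle has length $d+2$. If we add a reversed copy, together with all arcs from the reversed copy to the original, then the minimum semi-degree becomes at least $d$ and no new cycle appears. That graph is not strong, and the following conjecture of Jackson says that this is the only obstacle. We state it in the form recorded in \cite{OPG}.

\begin{conjecture}[\cite{J}]\label{conj}
Every strong oriented graph $D$ with $\delta^0(D)\ge d\ge1$ has a cycle of length at least $2d+1$.
\end{conjecture}

Regular tournaments on $2d+1$ vertices show that the bound would be sharp. The following results are known for an oriented graph $D$ with $\delta^0(D)\ge d$.
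\begin{itemize}
\item[(1)] The last vertex of a longest path lies on a cycle of length at least $d+2$.
\item[(2)] Zhang (see \cite[Theorem 2]{CHZ}) proved that $D$ has a cycle of length at least $2d+1$ or a path of length at least $2d+2$.
\item[(3)] Jackson \cite{J} proved that $D$ is Hamiltonian if $|V(D)|\le 2d+2$. For large $d$, Keevash, K\"uhn and Osthus \cite{KKO} extended this to $|V(D)|\le(8d+4)/3$.
\item[(4)] For large $d$, Lo, Patel and Y{\i}ld{\i}z \cite{LPY} proved that $D$ is Hamiltonian if it is $d$-regular and $|V(D)|\le 4d+1$.
\end{itemize}
As far as we know, no bound of the form $(1+c)d$ with $c>0$ has been proved in the generality of Conjecture~\ref{conj}. Our main result gives the conjectured factor $2$. It does not give the exact value $2d+1$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $d_0$ such that, for $d\ge d_0$, every strong oriented graph $D$ with $\delta^0(D)\ge d$ has a cycle of length greater than $(2-\eps)d$.
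\end{theorem}

Theorem~\ref{thm:main} implies a rooted form of the asymptotic Thomass\'e bound. The results of \cite{B,CK,RXY} do not prescribe an end of the path.

\begin{corollary}\label{cor}
For every $\eps>0$ and all sufficiently large $d$, every vertex $u$ of a strong oriented graph $G$ with $\delta^+(G)\ge d$ is the last vertex of a path of length at least $(2-\eps)d$.
\end{corollary}

\begin{proof}
Let $\ell$ be the largest number of vertices on a path ending at $u$. As $G$ is strong, its cycles have length at most $\ell$. Take $d$ copies of $G$, $d$ reversed copies of $G$, and a new vertex $r$. Call the copies of $u$ roots. Add an arc from $r$ to each reversed root and from each unreversed root to $r$. Also add every arc from a reversed copy to an unreversed copy that has a root as at least one of its ends. The result is a strong oriented graph of minimum semi-degree at least $d$.

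A cycle avoiding $r$ lies in one copy. A cycle through $r$ meets exactly two copies, and it meets one of them only in the root. So all cycles have length at most $\ell+2$. Now apply Theorem~\ref{thm:main} with $\eps/2$.
\end{proof}

One count in the proof of Theorem~\ref{thm:main} resembles an idea of Chen, Hou and Zhou \cite{CHZ}. They reroute a longest path within its own vertex set until one vertex is both an initial and a terminal vertex, and then the absence of $2$-cycles doubles the degree count. We cut a longest path between two given vertices in many places. The vertices that both begin and end a piece produce the factor $2$ (Observation~\ref{obs}); similar counts appear in \cite{B,RXY}.

This leads to Lemma~\ref{lem}, which says that such a path can be deleted at a cost of only $o(d)$ in out-degree. The deletion lemma of \cite{RXY}, for a longest cycle, costs about half its length. The linking, sampling and switching devices in our proof of Lemma~\ref{lem} are taken from \cite{RXY}. We then apply the lemma repeatedly to build a long cycle. The greedy choice made in that part was suggested by the work of Bollob\'as and Scott \cite{BS} on heavy paths.

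Section 2 contains the proof of Theorem~\ref{thm:main}, and Section 3 contains some remarks.

\section{The proof of Theorem~\ref{thm:main}}

We need some more notation. For $X\subseteq V(D)$, let $N^+(X)$ be the set of vertices \emph{outside} $X$ with an in-neighbor in $X$, and define $N^-(X)$ symmetrically. We write $\delta^\pm(X)$ for $\delta^\pm(D[X])$, and we call $X$ strong if $D[X]$ is strong. A path \emph{in} $X$ is a path of $D[X]$. A single vertex counts as a path and as a strong set. For integers $a\le b$, put $[a,b]=\{a,\dots,b\}$.

We use two standard tools. By Menger's theorem, if no set of fewer than $k$ vertices meets all paths from $X$ to $Y$, then there are $k$ disjoint paths from $X$ to $Y$. By Chernoff's bound, a binomial variable with mean $\nu$ differs from $\nu$ by more than $\nu/3$ with probability at most $2e^{-\nu/27}$.

\begin{observation}\label{obs}
Let $X$ and $Y$ be nonempty vertex sets of equal size in an oriented graph. If each vertex of $X$ has at least $k$ out-neighbors in $Y$, then $|X\cup Y|\ge 2k$.
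\end{observation}

\begin{proof}
Put $M=X\cap Y$. If $M=\emptyset$, then $|X\cup Y|=2|Y|\ge2k$. Otherwise some vertex of $M$ has at most $|M|/2$ out-neighbors in $M$. Hence $k\le |Y|-|M|/2=|X\cup Y|/2$.
\end{proof}

\begin{lemma}\label{lem}
Let $0<\eps<1$ and $\kappa>0$, and let $d$ be sufficiently large in terms of $\eps$ and $\kappa$. Let $G$ be an oriented graph with $\delta^+(G)\ge(1-\eps/4)d$. Let $U$ be a path of $G$ that is longest among the paths with the same first and last vertices, and suppose that $|U|\le(2-\eps)d$. Then there are disjoint sets $J,F\subseteq V(G)\setminus V(U)$ such that
\begin{itemize}
\item[\textnormal{(i)}] $J\neq\emptyset$, $|F|\le\kappa d$ and $N^+(J)\subseteq F\cup V(U)$;
\item[\textnormal{(ii)}] each vertex of $J$ has at most $\kappa d$ out-neighbors on $U$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\kappa\le\eps/16$. Suppose that no such sets exist, and write $U=u_1\dots u_\ell$. Call a vertex outside $U$ \emph{blue} if it has more than $\kappa d$ out-neighbors on $U$. Then
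\begin{equation}\label{eq:blue}
\text{if $|F|\le\kappa d$, every vertex of $G-V(U)-F$ reaches a blue vertex in that graph.}
\end{equation}
Indeed, otherwise the set of vertices that it reaches could be taken as $J$. Since $|V(G)|\ge2\delta^+(G)+1>\ell$, a blue vertex exists, and so $\ell>\kappa d$.

Let $I=[1,\ell-1]$. An index $i\in I$ is \emph{red} if $u_i$ has more than $\kappa d$ out-neighbors outside $U$, and \emph{white} otherwise. For a vertex $z$, let $A(z)$ be the set of $j\in I$ such that $u_{j+1}$ is an out-neighbor of $z$. Put $m=\lfloor\kappa d\rfloor$.

\begin{claim}\label{cl:link}
There is a set $Z$ of at most $2dm$ blue vertices with the following property. For every set $X$ of at most $m$ red indices, there are disjoint paths $Q_i$ \textnormal{($i\in X$)} such that $Q_i$ starts at $u_i$, ends in $Z$ and has no other vertex on $U$.
\end{claim}

\begin{proof}
Let $i$ be red. By \eqref{eq:blue} and Menger's theorem, $G-V(U)$ has $m$ disjoint paths from out-neighbors of $u_i$ to blue vertices. Fix such paths for every red $i$, and let $Z$ be the set of all their last vertices.

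Given $X$, consider the subgraph induced by $\{u_i:i\in X\}$ and the vertices outside $U$. A set of fewer than $|X|$ vertices misses some $u_i$ with $i\in X$, and it also misses one of the $m$ paths fixed for $i$. So Menger's theorem gives $|X|$ disjoint paths from $\{u_i:i\in X\}$ to $Z$ in this subgraph, as required.
\end{proof}

\begin{claim}\label{cl:order}
The white indices can be ordered so that, for each white $i$, at least $\kappa d$ elements of $A(u_i)$ are red or precede $i$.
\end{claim}

\begin{proof}
It is enough to show that every nonempty set $T$ of white indices contains an index $i$ with $|A(u_i)\setminus T|\ge\kappa d$, since we can then remove such indices one at a time.

Suppose that $T$ has no such index. Put $X=\{u_i:i\in T\}$ and $Y=\{u_{i+1}:i\in T\}$. A vertex of $X$ has at most $\kappa d$ out-neighbors outside $U$, and at most $\kappa d+1$ in $V(U)\setminus Y$. By Observation~\ref{obs},
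\[
\ell\ge 2\bigl((1-\eps/4)d-2\kappa d-1\bigr)>(2-\eps)d,
\]
a contradiction.
\end{proof}

For white $i$, let $O_i$ be the set of elements of $A(u_i)$ that are red or precede $i$. The sets $O_i$ and the sets $A(z)$ with $z\in Z$ all have size at least $\kappa d-1$, and there are $O(d^2)$ of them. Form $X\subseteq I$ by taking each index independently with probability $\kappa/4$. By Chernoff's bound, we can fix an outcome in which $0<|X|\le m$ and $X$ meets each of these sets in at least $\kappa^2d/8$ elements.

Apply Claim~\ref{cl:link} to the red indices of $X$, and let $z_i$ be the last vertex of $Q_i$. For white $i\in X$, let $Q_i$ be the single vertex $u_i$. Define a digraph $\Gamma$ on $X$, with loops allowed, in which the out-neighborhood of $i$ is $O_i\cap X$ if $i$ is white and $A(z_i)\cap X$ if $i$ is red. It has three properties:
\begin{itemize}
\item every out-degree is at least $\kappa^2d/8$;
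\item every closed walk contains a red index, by the definition of $O_i$;
\item if $ij$ is an arc, then $Q_i$ followed by $u_{j+1}$ is a path of $G$.
\end{itemize}

\begin{claim}\label{cl:walks}
For some $j\ge2$ there are integers $a_1,\dots,a_j$ and $h_1<\dots<h_j$ such that $|a_r-a_{r'}|>h_j-h_1$ whenever $r\ne r'$, and $(a_1+h_k,\dots,a_j+h_k)$ is a closed walk of $\Gamma$ for every $k\in[1,j]$.
\end{claim}

\begin{proof}
Choose $t=t(\kappa)\ge2$ with $t(1-\kappa^2/16)^{t-1}\le1/2$. Pick $x_1,\dots,x_t\in X$ uniformly and independently. Since $|X|\le2d$, with probability at least $1/2$ each $x_a$ has an out-neighbor $x_b$ with $b\ne a$. In that event, some sequence of at least two distinct subscripts gives a closed walk. There are at most $t^{t+1}$ such sequences. So, for some $j\in[2,t]$, the number of closed walks in $X^j$ is at least
\[
\frac{|X|^j}{2t^{t+1}}\ge\beta d^j,\qquad\text{where }\ \beta=\frac{(\kappa^2/8)^t}{2t^{t+1}}.
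\]

Put $w=\lceil 2t3^t/\beta\rceil$. Only $O(d^{j-1})$ tuples in $X^j$ have two entries that differ by less than $w$. After discarding them, at least $\beta d^j/2$ closed walks remain. Each can be written in $w$ ways as $(a_1+h,\dots,a_j+h)$ with $h\in[0,w-1]$ and $(a_1,\dots,a_j)\in[-w,2d]^j$. There are at most $(3d)^j$ choices of $(a_1,\dots,a_j)$. Hence one of them occurs with at least $w\beta/(2\cdot3^t)\ge j$ values of $h$.
\end{proof}

Write $x(r,k)=a_r+h_k$, with $r$ taken modulo $j$. These $j^2$ indices are distinct, and for fixed $r$ no other selected index lies between $x(r,1)$ and $x(r,j)$. For all $r$ and $k$, delete the arc of $U$ leaving $u_{x(r,k)}$, and replace it by $Q_{x(r,k)}$ followed by $u_{x(r+1,k)+1}$. In the resulting subgraph all in-degrees and out-degrees equal $1$, except that no arc enters $u_1$ and none leaves $u_\ell$.

Follow this subgraph from $u_1$. On arriving at position $x(r,1)$, we move to the successor of position $x(r+1,1)$ and follow $U$ to $x(r+1,2)$. From there we move to the successor of $x(r+2,2)$, and so on. The $j$th move ends at the successor of $x(r,j)$, where we resume along $U$. So we arrive at $x(r,1)$ for every $r$, and in total we use all $j^2$ replacements and all retained segments of $U$.

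We thus obtain a path from $u_1$ to $u_\ell$ that contains $V(U)$. Some selected index is red, so this path also has a vertex outside $U$. This contradicts the choice of $U$.
\end{proof}

We can now prove the main result.

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:main}:}
We may assume that $\eps<1$. Let $d$ be large, let $D$ be a strong oriented graph with $\delta^0(D)\ge d$, and suppose that every cycle of $D$ has length at most $(2-\eps)d$. Put
\[
K=\frac{\eps d}{8},\qquad n=\Bigl\lceil\frac{64}{\eps}\Bigr\rceil,\qquad \mu=\frac{K}{8(n+1)},\qquad s=\Bigl\lfloor\frac{\mu^2}{32d}\Bigr\rfloor .
\]
Then $nK/4\ge2d$ and $s\le K/8$. The ratio $K/s$ is bounded in terms of $\eps$, so we can fix $\kappa=\kappa(\eps)>0$ with
\begin{equation}\label{eq:kappa}
2\kappa d\,(K/s+1)\le\mu/2 .
\end{equation}

Let $S$ and $H$ be disjoint nonempty vertex sets, with $S$ strong.
\begin{itemize}
\item $(S,H)$ is an \emph{out-pair} if $\delta^+(H)\ge d-K$ and all but at most $K/2$ vertices of $N^+(H)$ are reachable from $S$ in $D-H$.
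\item $(S,H)$ is an \emph{in-pair} if $\delta^-(H)\ge d-K$ and all but at most $K/2$ vertices of $N^-(H)$ reach $S$ in $D-H$.
\end{itemize}
A single vertex and its complement form an out-pair. Among all pairs of both kinds, choose $(S,H)$ with $|S|$ maximum and, subject to this, with $|H|$ maximum. By reversing all arcs if necessary, we may assume that it is an out-pair. Put $F=N^+(H)\setminus S$.

\begin{claim}\label{cl:pair}
Every vertex outside $H$ reaches $S$ in $D-H$. Moreover, $|F|\le K/2$, and some vertex $e\in H$ has an in-neighbor in $S$.
\end{claim}

\begin{proof}
Let $X$ be the set of vertices outside $H$ that do not reach $S$ in $D-H$. All out-neighbors of vertices of $X$ lie in $H\cup X$. Thus $\delta^+(H\cup X)\ge d-K$ and $N^+(H\cup X)\subseteq N^+(H)$. A path of $D-H$ that ends outside $X$ avoids $X$ altogether. Hence $(S,H\cup X)$ is an out-pair, and so $X=\emptyset$.

It follows that the vertices reachable from $S$ in $D-H$ form a strong set. This set forms an out-pair with $H$, so it equals $S$. Therefore $|F|\le K/2$. Also, a shortest path from $S$ to $H$ is a single arc, which gives $e$.
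\end{proof}

Call a vertex of $H$ an \emph{exit} if it has an out-neighbor outside $H$. By Claim~\ref{cl:pair},
\begin{equation}\label{eq:close}
\text{every path in $H$ from $e$ to an exit can be closed to a cycle through $S$ in $D-H$.}
\end{equation}
Let $H_e$ be the set of vertices reachable from $e$ in $H$. Then $\delta^+(H_e)\ge d-K$, and $H_e$ contains an exit because $D$ is strong. Let $R$ be a longest path in $H$ from $e$ to an exit. Close it to a cycle by \eqref{eq:close}, and let $S'$ be the union of $S$ and the vertex set of this cycle. Then $S'$ is strong, $|S'|>|S|$ and $S'\cap H=V(R)$. By the choice of $S$,
\begin{equation}\label{eq:max}
\text{there is no out-pair or in-pair whose first member is $S'$.}
\end{equation}

A \emph{track} is a pair $(P,G)$, where $G\subseteq H\setminus V(R)$ and $P$ is a path in $H$ starting at $e$. We require that the last vertex of $P$ is its only vertex in $G$, and that this vertex reaches all of $G$ within $G$. The track has \emph{cost at most $c$} if
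\begin{itemize}
\item[(T1)] each vertex of $G$ has at most $c$ out-neighbors in $H\setminus G$, and
\item[(T2)] at most $c$ vertices of $N^+(G)\cap H$ are not reachable from $S$ in $D-G$.
\end{itemize}

\begin{claim}\label{cl:track}
\textnormal{(i)} There is a track of cost at most $\mu$.
\textnormal{(ii)} If a track $(P,G)$ has cost at most $K/8$, then $\delta^+(G)\ge(1-\eps/4)d$, the set $G$ contains an exit, and $|P|<2d$.
\end{claim}

\begin{proof}
(i) As $R$ lies on a cycle, Lemma~\ref{lem} applies to $R$ in $D[H_e]$. Let $J$ and $F'$ be the sets it gives. Let $P$ be a shortest path in $H_e$ from $e$ to $J$, and let $G$ be the set reachable in $J$ from the last vertex of $P$. Then $N^+(G)\cap H\subseteq V(R)\cup F'$, and the vertices of $R$ are reachable from $S$ in $D-G$. So $(P,G)$ has cost at most $2\kappa d\le\mu$.

(ii) By (T1), $\delta^+(G)\ge d-K-K/8\ge(1-\eps/4)d$. If $G$ had no exit, then (T1) and (T2) would make $(S',G)$ an out-pair, contrary to \eqref{eq:max}. So $P$ extends within $G$ to an exit, and $|P|<2d$ by \eqref{eq:close}.
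\end{proof}

The rest of the proof establishes the following statement.
\begin{quote}
$(*)$\quad If a track $(P_0,G_0)$ has cost at most $c$, where $c\le n\mu$, then some track $(P,G)$ has cost at most $c+\mu$ and satisfies $|P|\ge|P_0|+K/4$.
\end{quote}
This suffices. Starting from Claim~\ref{cl:track}(i) and applying $(*)$ $n$ times, we get a track of cost at most $(n+1)\mu=K/8$ with $|P|\ge2d$, which contradicts Claim~\ref{cl:track}(ii).

To prove $(*)$, let $T$ be the set of vertices reachable from $S$ in $D-G_0$, and put $E=(N^+(G_0)\cap H)\setminus T$. Then
\[
S'\subseteq T,\qquad |E|\le c,\qquad N^+(G_0)\subseteq T\cup F\cup E .
\]
We construct tracks $(P_i,G_i)$ of cost at most $c+\mu$, with $G_0\supseteq G_1\supseteq\cdots$ and $|P_{i+1}|\ge|P_i|+s$. We stop as soon as $|P_i|\ge|P_0|+K/4$. So suppose that $(P_i,G_i)$ has been constructed and that $|P_i|<|P_0|+K/4$; in particular, $i\le K/s$. Step $i$ has three parts.

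\medskip
\noindent\textbf{(a)} Since $\delta^+(G_i)>s$, there is a path on $s+1$ vertices in $G_i$ that starts at the last vertex of $P_i$. Let $B_i$ be the set of its first $s$ vertices and let $r_i$ be its last vertex. Let $P_i'$ be $P_i$ extended by this path, and let $L_i$ be the set reachable from $r_i$ in $G_i\setminus B_i$.

\begin{claim}\label{cl:key}
Each vertex of $L_i$ has fewer than $\mu/2$ out-neighbors in $B_0\cup\dots\cup B_i$.
\end{claim}

We prove this claim below, using only part (a) of step $i$ and the earlier steps. It implies that the track $(P_i',L_i)$ has cost at most $c+\mu$, as we check after part (c). Hence Claim~\ref{cl:track}(ii) applies to this track.

\medskip
\noindent\textbf{(b)} Consider the paths $Q$ in $L_i$ that start at $r_i$. If $Q$ ends at an exit, it is offered the value $|Q|$. If its last vertex has an out-neighbor in $B_j$ for some $j<i$, it is offered the value $|Q|+b_j$, where $b_j$ was defined in step $j$. Some value is offered, because $L_i$ contains an exit. Let $b_i$ be the largest value offered, and let $U_i$ be a path attaining it.

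Then $U_i$ is a longest path in $L_i$ between its ends. It also lies on a cycle. This follows from \eqref{eq:close} if $U_i$ ends at an exit, and otherwise we return from $B_j$ to $r_i$ along $P_i'$. Thus $|U_i|\le(2-\eps)d$.

\medskip
\noindent\textbf{(c)} Apply Lemma~\ref{lem} to $U_i$ in $D[L_i]$, obtaining $J_i$ and $F_i$. Since $r_i$ reaches $J_i$ in $L_i$, some path in $L_i$ from $V(U_i)$ to $J_i$ meets $U_i$ only in its first vertex. Let $p_i$ be the \emph{last} vertex of $U_i$ at which such a path starts, and let $U_i^*$ be the set of vertices of $U_i$ after $p_i$.

Form $P_{i+1}$ by extending $P_i'$ along $U_i$ to $p_i$, and then along such a path up to its first vertex in $J_i$. Let $G_{i+1}$ be the set reachable in $J_i$ from that vertex.

\medskip
We now check the costs. In passing from $G_j$ to $L_j$, a remaining vertex loses only out-neighbors in $B_j$. In passing from $L_j$ to $G_{j+1}$, it loses at most $2\kappa d$ out-neighbors, all in $V(U_j)\cup F_j$. So Claim~\ref{cl:key} and \eqref{eq:kappa} give (T1), with the bound $c+\mu$, for both $L_i$ and $G_{i+1}$.

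The vertices of $T$, and those of the sets $B_j$ and $V(U_j)$ deleted so far, are reachable from $S$ without entering the current set. Thus only vertices of $E$ and of the sets $F_j$ are counted in (T2), and there are at most $c+(i+1)\kappa d\le c+\mu$ of them. We also record that, for $j\le i$,
\begin{equation}\label{eq:boundary}
N^+(L_j)\subseteq T\cup F\cup E\cup\bigcup_{k\le j}B_k\cup\bigcup_{k<j}\bigl(V(U_k)\cup F_k\bigr).
\end{equation}

\begin{proof}[Proof of Claim~\ref{cl:key}]
Suppose that $v\in L_i$ has at least $\mu/2$ out-neighbors in $B_0\cup\dots\cup B_i$. Let $j_1<\dots<j_m$ be the indices $j$ for which $v$ has an out-neighbor in $B_j$. Then $m\ge\mu/(2s)\ge6$. We first find a long path starting at $v$, and then we close it.

Let $k\in[2,m-1]$. Follow $P_i'$ from $r_{j_k}$ to $r_i$, and continue in $L_i$ to $v$. This is a path in $L_{j_k}$ with at least $(i-j_k)s\ge(m-k)s$ vertices, and its last vertex has an out-neighbor in $B_{j_{k-1}}$. It was therefore a candidate in part (b) of step $j_k$, and so
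\[
b_{j_k}\ge b_{j_{k-1}}+(m-k)s .
\]
Summing over $k$ gives
\[
b_{j_{m-1}}\ge\frac{s(m-1)(m-2)}{2}\ge\frac{sm^2}{4}\ge\frac{\mu^2}{16s}\ge2d .
\]

For $j<i$, the set $B_j\cup V(U_j)$ lies in $G_j\setminus G_{j+1}$, so these sets are pairwise disjoint and avoid $v$. By induction on $j$, every vertex of $B_j$ starts a path on at least $b_j$ vertices that ends at an exit and lies in $\bigcup_{k\le j}(B_k\cup V(U_k))$. Indeed, we go through $B_j$ to $r_j$, follow $U_j$, and then either stop at an exit or move to the earlier set $B_k$ that gave $U_j$ its value. Taking $j=j_{m-1}$, we obtain a path $A$ from $v$ to an exit with $|A|>2d$.

Define
\[
Z=(V(P_i)\cap G_0)\cup B_i\cup E\cup\bigcup_{j<i}F_j,\qquad U^*=\bigcup_{j<i}U_j^* .
\]
Then $Z\subseteq H$, and
\[
|Z|\le K/4+s+c+i\kappa d\le K/4+s+(n+1)\mu\le K/2 .
\]
For $j<i$, both $B_j$ and the part of $U_j$ up to $p_j$ lie on $P_i$. Hence
\begin{equation}\label{eq:A}
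V(A)\setminus\{v\}\subseteq G_0\cap(Z\cup U^*).
\end{equation}
The vertex $v$ lies outside $T\cup F\cup Z$. Let $W$ be the set of vertices that reach $v$ in the graph $D-(T\cup F\cup Z)$.

We show that $W\cap U^*=\emptyset$. Otherwise that graph has a path to $v$ whose first vertex lies in some $U_j^*$ and whose other vertices avoid $U^*$. By \eqref{eq:boundary}, $N^+(L_j)\subseteq T\cup F\cup Z\cup U^*$, so this path stays in $L_j$. It meets $U_j$ only in its first vertex, and it ends at $v\in J_j$. This contradicts the choice of $p_j$.

By \eqref{eq:A}, it follows that $W$ meets $A$ only in $v$. We distinguish two cases.

\medskip
\noindent\textbf{Case 1.} $N^-(W)\cap T\ne\emptyset$.

The last vertex of $A$ has an out-neighbor outside $H$, and this out-neighbor reaches $S$ in $D-H$ by Claim~\ref{cl:pair}. Since $S$ is strong, we can continue in $D-G_0$ to a vertex of $N^-(W)\cap T$, and then within $W$ to $v$. By \eqref{eq:A}, this walk avoids $V(A)\setminus\{v\}$. Hence $A$ lies on a cycle, which is impossible as $|A|>2d$.

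\medskip
\noindent\textbf{Case 2.} $N^-(W)\cap T=\emptyset$.

Now $N^-(W)\subseteq F\cup Z$. Also $W\cap S'=\emptyset$, because $S'\subseteq T$.

Suppose first that $W'=W\setminus H$ is nonempty. No arc goes from $H$ to $W'$, since $N^+(H)\subseteq S\cup F$. As $Z\subseteq H$, we get $N^-(W')\subseteq F$. Since $\delta^-(D)\ge d$ and $|F|\le K/2$, the pair $(S',W')$ is an in-pair, contrary to \eqref{eq:max}.

Therefore $W\subseteq H$. We have $\delta^-(W)\ge d-|F|-|Z|\ge d-K$. By Claim~\ref{cl:pair}, every vertex of $F$ reaches $S$ in $D-H$, and hence in $D-W$. So at most $|Z|\le K/2$ vertices of $N^-(W)$ fail to reach $S'$ in $D-W$. Thus $(S',W)$ is an in-pair, again contrary to \eqref{eq:max}.
\end{proof}

Each step can therefore be carried out, and each lengthens the path by at least $s$. This proves $(*)$, and with it the theorem.\hfill$\square$

\section{Remarks}

The exact bound $2d+1$ in Conjecture~\ref{conj} remains open, and we have made no attempt to optimize the error term in Theorem~\ref{thm:main}. The construction in the proof of Corollary~\ref{cor} shows that Conjecture~\ref{conj} would give, in every strong oriented graph of minimum out-degree at least $d$, a path on at least $2d-1$ vertices ending at any prescribed vertex. A natural next step is to decide whether such a path of length $2d$ always exists. One cannot prescribe the first vertex instead: in the tree example of Section~1, every path starting at the root has length at most $d+1$.

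\end{document}
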